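# A short proof that generic max filter banks are bilipschitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\le O(d)$ be compact, and let $c$ be the codimension of its largest orbits. We give a short proof that $2c$ generic templates yield a bilipschitz max filter bank, and that $2c-1$ yield one that is locally bilipschitz away from the origin. This strengthens Qaddura's local stability theorem and answers his question about arbitrary compact groups. His global theorem also follows, apart from one boundary case, which we settle separately. As stated, that theorem fails for $\mathrm{Pin}(2)$ acting on $\mathbb H^m$ with exactly $2c-1$ templates, and we prove it in every other case.

## 1. Introduction

Let $G\le O(d)$ be compact. Put

$$\rho(x,y)=\min_{g\in G}|x-gy|,\qquad h_x(z)=\max_{g\in G}\langle gx,z\rangle,\qquad c=d-\max_x\dim Gx .$$

Thus $\rho$ is the quotient metric on $\mathbb R^d/G$. The *max filter bank* with templates $Z=(z_1,\dots,z_n)\in(\mathbb R^d)^n$ is

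$$\Phi_Z(x)=\big(h_x(z_1),\dots,h_x(z_n)\big).$$

We regard it as a map on $(\mathbb R^d/G,\rho)$. It is Lipschitz, since $|h_x(z)-h_y(z)|\le |z|\,\rho(x,y)$, so only lower Lipschitz bounds are at issue. A property holds for *generic* $Z$ if it holds outside a semialgebraic set of dimension less than $nd$.

### Previous results

Max filter banks were introduced by Cahill, Iverson, Mixon and Packer [CIMP]. Generic banks are injective when $n\ge 2d$. This was shown for finite groups in [CIMP] and for compact groups by Mixon and Qaddura [MQ], and Qaddura [Q] observed that $n\ge2c$ suffices. For finite groups, Balan and Tsoukanis [BT] proved that injective banks are bilipschitz. The same is known for complex phase retrieval and for polar actions; see [AAFG, MQ].

The best previous stability results for general compact groups are Qaddura's. Let $R(G)$ be the set of points whose orbits have maximal dimension, write $G_x$ for the stabilizer of $x$, and put

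$$\chi=\max\{|G_x/G_p| : x,p\in R(G),\ G_p\le G_x\}.$$

Theorems 4 and 5 of [Q] state that, for $n>2\chi(c-1)$ and generic $Z$:

* **(Q1)** $\Phi_Z$ is locally bilipschitz at every point of $R(G)$.
* **(Q2)** If $\mathbb R^d\setminus\{0\}\subseteq R(G)$, then $\Phi_Z$ is bilipschitz.

The proof uses a Voronoi decomposition, a desingularization of the orbit space, a cut-locus argument on incomplete Riemannian manifolds, and a linearization of $\Phi_Z$. I know of no other proof, and the later accounts [BDMQV, T] refer to [Q] for the compact case.

### New results

**Theorem 1.** *Let $G\le O(d)$ be any compact group.*

*(a) If $n\ge 2c-1$, then for generic $Z$ the bank $\Phi_Z$ is locally bilipschitz at every $x\ne0$, and it is bilipschitz provided it is injective.*

*(b) If $n\ge 2c$, then $\Phi_Z$ is bilipschitz for generic $Z$.*

This removes both the regularity hypothesis and the factor $\chi$. Part (b) answers the question in [Q, §4] of whether enough generic templates always give a bilipschitz bank. In the cryo-EM application of [Q], it lowers the number of templates for $L\times L$ images from $O(L^3)$ to $O(L^2)$.

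Theorem 1 is proved in Section 2. In Section 3 we deduce (Q1) in full, and (Q2) outside the boundary case

$$\chi=1,\qquad R(G)=\mathbb R^d\setminus\{0\},\qquad c\ge2,\qquad n=2c-1. \tag{$*$}$$

The argument in [Q] does not cover $(*)$ either, because it invokes an injectivity result that requires $n\ge2c$. Section 4 settles this case. Write $\mathrm{Sp}(1)$ for the unit quaternions and $\mathrm{Pin}(2)=U(1)\cup jU(1)\subset\mathrm{Sp}(1)$.

**Theorem 2.** *In case $(*)$, the action is orthogonally equivalent to scalar multiplication by $U(1)$ on $\mathbb C^m$, by $\mathrm{Sp}(1)$ on $\mathbb H^m$, or by $\mathrm{Pin}(2)$ on $\mathbb H^m$. For the first two, (Q2) holds. For the third, and every $m\ge1$, the bank $\Phi_Z$ is not injective for a nonempty open set of $Z$.*

In particular, $2c$ cannot be replaced by $2c-1$ in Theorem 1(b).

### The idea

We differentiate with respect to the templates rather than the signal. The gradient of $h_x$ lies in the orbit $Gx$, so

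$$|\nabla (h_x-h_y)|\ge\rho(x,y)\quad\text{almost everywhere},$$

however singular the two orbits are. We deduce that the smallest difference quotient of $\Phi_Z$ at a given scale, viewed as a function of $Z$, has gradient of norm at least $1$. A semialgebraic family of such functions can tend to zero only on a null set.

Several ingredients are borrowed. The nonvanishing of the gradient above was used for injectivity in [MQ]. The dimension count in Lemma 3 is the standard one from [BCE, DG, CIMP], and the restriction to a normal space appears in [Q]. The slicing in Lemma 4 is a familiar device of tame geometry; compare [YC]. The new step is to pass the gradient bound to the smallest difference quotient.

## 2. Proof of Theorem 1

We use four textbook facts about semialgebraic sets [BCR, vdD].

* **(S1)** Sets and functions defined from semialgebraic ones by first-order formulas are semialgebraic.
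* **(S2)** For a semialgebraic subset of $\mathbb R^k$, having dimension less than $k$, having empty interior, and having measure zero are equivalent. A semialgebraic function on $\mathbb R^k$ is differentiable outside such a set.
* **(S3)** If $(A_t)_{t\in S}$ is a semialgebraic family with $\dim A_t\le e$ for all $t$, then $\{(t,a):t\in S,\ a\in A_t\}$ and $\bigcup_{t\in S} A_t$ have dimension at most $\dim S+e$.
* **(S4)** For each semialgebraic family of subsets of $\mathbb R$, there is an $M$ such that every member is a union of at most $M$ intervals. Points count as intervals.

A compact subgroup of $O(d)$ is a real algebraic set [OV, §3.4]. Minima, limits and derivatives have first-order definitions. So by (S1), the sets and functions defined below are semialgebraic, jointly in their parameters.

### Normalized pairs

Choose a point $p$ whose orbit has maximal dimension, and let $N=(\mathfrak g p)^\perp$, where $\mathfrak g$ is the Lie algebra of $G$. Then $\dim N=c$, and $N$ meets every orbit. Indeed, if $x$ maximizes $\langle\cdot,p\rangle$ on its orbit, then $\langle x,Ap\rangle=-\langle Ax,p\rangle=0$ for all $A\in\mathfrak g$.

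Define

$$T=\{(x,y)\in N\times N:\rho(x,y)=1\},\qquad T_r=\{(x,y)\in T:|x|=r\}\quad(r>0).$$

After scaling, every pair of distinct orbits is represented in $T$. Each $T_r$ is compact. It is also nonempty, as one may take $y=(1+1/r)x$.

For fixed $x$, the set $\{y\in N:\rho(x,y)=1\}$ meets each ray from the origin at most twice, because

$$\rho(x,sy)^2=|x|^2-2s\,h_x(y)+s^2|y|^2\qquad(s\ge0).$$

This set therefore has empty interior in $N$. By (S2) and (S3),

$$\dim T\le 2c-1,\qquad \dim T_r\le 2c-2. \tag{1}$$

### Two lemmas

For $t=(x,y)\in T$, put $f_t=h_x-h_y$. Call $z\in\mathbb R^d$ a *witness* for $t$ if $f_t(z)\ne0$, the function $f_t$ is differentiable at $z$, and $|\nabla f_t(z)|\ge1$.

**Lemma 3.** *Let $S\subseteq T$ be semialgebraic and let $n>\dim S$. For generic $Z$, every $t\in S$ has a witness among $z_1,\dots,z_n$.*

*Proof.* Suppose $h_x$ is differentiable at $z$, and choose $g$ with $h_x(z)=\langle gx,z\rangle$. The function $h_x-\langle gx,\cdot\rangle$ has a minimum at $z$, so $\nabla h_x(z)=gx$. Hence, for $t=(x,y)\in T$ and almost every $z$, there are $g,g'\in G$ with

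$$|\nabla f_t(z)|=|gx-g'y|\ge\rho(x,y)=1 .$$

In particular, the zero set of $f_t$ has empty interior. By (S2), the set $E_t$ of non-witnesses for $t$ has dimension at most $d-1$. The tuples $Z$ for which the conclusion fails form the set $\bigcup_{t\in S}E_t^{\,n}$. By (S3), its dimension is at most $\dim S+n(d-1)<nd$. ∎

**Lemma 4.** *Let $(m_r)_{r>0}$ be a semialgebraic family of functions $\mathbb R^k\to[0,\infty)$. Suppose that for each $r$ we have $|\nabla m_r|\ge1$ almost everywhere. Then the set $B=\{Z:\liminf_{r\to\infty}m_r(Z)=0\}$ has measure zero.*

*Proof.* Let $\varepsilon>0$. Up to a null set, $\{m_r<\varepsilon\}$ is covered by the $k$ sets

$$A_j=\{Z: m_r \text{ is differentiable at }Z,\ \ m_r(Z)<\varepsilon,\ \ |\partial_jm_r(Z)|\ge k^{-1/2}\}.$$

By (S4), each line parallel to the $j$th axis meets $A_j$ in at most $M$ intervals, where $M$ does not depend on the line, $j$, $r$ or $\varepsilon$. By the mean value theorem, each of these intervals has length at most $\varepsilon\sqrt k$. For any axis-parallel unit cube $Q$, Fubini's theorem gives

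$$\operatorname{vol}\big(Q\cap\{m_r<\varepsilon\}\big)\le Mk^{3/2}\varepsilon\qquad\text{for all }r.$$

If $Z\in B$, then $\{r:m_r(Z)<\varepsilon\}$ is an unbounded finite union of intervals, so it contains all large $r$. Fatou's lemma along $r=1,2,\dots$ now gives $\operatorname{vol}(Q\cap B)\le Mk^{3/2}\varepsilon$. Let $\varepsilon\to0$. ∎

### Conclusion of the proof

Let $n\ge2c-1$, and define

$$m_r(Z)=\min_{(x,y)\in T_r}\|\Phi_Z(x)-\Phi_Z(y)\|_1=\min_{t\in T_r}\sum_{i=1}^n|f_t(z_i)| .$$

Fix $r$. By (S2), (1) and Lemma 3, almost every $Z$ has two properties: $m_r$ is differentiable at $Z$, and every $t\in T_r$ has a witness among $z_1,\dots,z_n$. For such a $Z$, take a minimizing $t$ and a witness $z_i$ for it. The function

$$w\longmapsto |f_t(w)|+\sum_{j\ne i}|f_t(z_j)|-m_r(z_1,\dots,z_{i-1},w,z_{i+1},\dots,z_n)$$

is nonnegative and vanishes at $w=z_i$. It is differentiable there because $z_i$ is a witness. Its gradient at $z_i$ is therefore zero, and so

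$$|\nabla m_r(Z)|\ge|\nabla_{z_i}m_r(Z)|=|\nabla f_t(z_i)|\ge1 .$$

Lemma 4 and (S2) now show that for generic $Z$ there are $a,r_0>0$ with $m_r(Z)\ge a$ for all $r\ge r_0$. By homogeneity and $G$-invariance, this says that

$$\|\Phi_Z(x)-\Phi_Z(y)\|_1\ge a\,\rho(x,y)\qquad\text{whenever } |x|\ge r_0\,\rho(x,y). \tag{2}$$

If $x_0\ne0$, then (2) applies to all $x,y$ within $\rho$-distance $|x_0|/(2r_0+1)$ of $x_0$. Thus $\Phi_Z$ is locally bilipschitz at $x_0$.

After scaling, the pairs not covered by (2) are represented in the compact set $\{(x,y)\in T:|x|\le r_0\}$. If $\Phi_Z$ is injective, then $\|\Phi_Z(x)-\Phi_Z(y)\|_1$ has a positive minimum on this set, so $\Phi_Z$ is bilipschitz. This proves (a).

If $n\ge2c$, then (1) and Lemma 3 with $S=T$ show that $\Phi_Z$ is generically injective. Together with (a), this proves (b). ∎

## 3. Deduction of Qaddura's theorems

Assume $n>2\chi(c-1)$, so that $n\ge2c-1$.

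Two degenerate cases are immediate. If $G$ is trivial, then $\Phi_Z$ is a generic linear map with $n\ge 2d-1\ge d$. If $G$ is nontrivial and $c=1$, then the orbits are the spheres about $0$, so $h_x(z)=|x||z|$ and $\rho(x,y)=\big||x|-|y|\big|$. In both cases $\Phi_Z$ is generically bilipschitz.

Now let $G$ be nontrivial and $c\ge2$. If $n\ge2c$, then Theorem 1(b) gives both (Q1) and (Q2).

If $n=2c-1$, then $\chi=1$, since $\chi\ge2$ would force $n\ge4c-3>2c-1$. It follows that $0\notin R(G)$. Otherwise every point would lie in $R(G)$, and a point $p$ not fixed by $G$ would give $\chi\ge|G_0/G_p|>1$. Theorem 1(a) therefore gives (Q1), and the hypothesis of (Q2) places us in case $(*)$.

This proves (Q1) in full, and (Q2) outside $(*)$. ∎

## 4. The boundary case: proof of Theorem 2

Nothing in Sections 2 and 3 depends on this section.

### The three actions

We use a classical theorem [Br, Theorems III.8.5 and IV.6.2]. *If a compact Lie group of positive dimension acts smoothly and effectively on a sphere with all stabilizers conjugate, then either the action is transitive, or it is free and the group is isomorphic to $U(1)$, $\mathrm{Sp}(1)$ or $\mathrm{Pin}(2)$.*

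Assume $(*)$. By the slice theorem, the stabilizers of points near $x$ are conjugate to subgroups of $G_x$. Since $\chi=1$, the conjugacy class of the stabilizer is locally constant on $S^{d-1}$, and hence constant. We have $\dim G>0$ because $0\notin R(G)$, and the action is not transitive because $c\ge2$. So $G$ is one of the three groups and acts freely on the sphere.

Freeness forces the subgroup $U(1)$ to act with weights $\pm1$. For $G=U(1)$, this gives $\mathbb C^m$. The only real irreducible representation of $\mathrm{Sp}(1)$ with these weights is $\mathbb H$. For $\mathrm{Pin}(2)$, the elements $i$ and $j$ act as anticommuting orthogonal complex structures, which again gives $\mathbb H^m$.

### The groups $U(1)$ and $\mathrm{Sp}(1)$

By Theorem 1(a), it suffices to prove generic injectivity. We reduce to orthogonal pairs, an idea from phase retrieval [AAFG].

Let the scalars act on the right, so that $h_x(z)=|z^*x|$ and $h_x(z)^2=z^*xx^*z$. Suppose that $\Phi_Z(x)=\Phi_Z(y)$ with $Gx\ne Gy$. We may assume that $x^*y$ is real. Put

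$$u=\frac{x+y}{|x+y|},\qquad v=\frac{x-y}{|x-y|},\qquad a=\frac{u+v}2,\qquad b=\frac{u-v}2 .$$

Then

$$a^*b=0,\qquad \rho(a,b)=1,\qquad aa^*-bb^*=\frac{xx^*-yy^*}{|x+y|\,|x-y|}.$$

Hence $\Phi_Z(a)=\Phi_Z(b)$. Moving $a$ and $b$ into $N$, we obtain a pair in $S=\{(a,b)\in T:a^*b=0\}$ with no witness among the $z_i$.

The linear map $(a,b)\mapsto(a+b,a-b)$ embeds $S$ in the product of two unit spheres of $N$. Thus $\dim S\le2c-2<n$, and Lemma 3 excludes such a pair for generic $Z$.

### The group $\mathrm{Pin}(2)$

Identify $\mathbb H^m$ with $\mathbb C^{2m}$. Then $G$ is generated by the unit complex scalars and

$$J(w_1,w_2,\dots,w_{2m-1},w_{2m})=(-\bar w_2,\bar w_1,\dots,-\bar w_{2m},\bar w_{2m-1}).$$

The action is free away from $0$, so $(*)$ holds with $c=4m-1$ and $n=8m-3$. We have

$$(Ja)^*b=-(Jb)^*a,\qquad h_x(z)=\max\{|x^*z|,\ |(Jx)^*z|\}.$$

We construct a collision that persists when the templates are perturbed. Take

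$$x=3e_1,\qquad y=2(e_1+e_2),\qquad z_\pm=2e_1\pm e_2,$$

and put $\psi(u,v;z)=h_{x+u}(z)^2-h_{y+v}(z)^2$.

The numbers $|x^*z|,|(Jx)^*z|,|y^*z|,|(Jy)^*z|$ equal $6,3,6,2$ at $z_+$, and $6,3,2,6$ at $z_-$. So $\psi$ vanishes at $(0,0;z_\pm)$ and is a polynomial near each of these points. For $z$ near $z_\pm$, we have $\psi(0,0;z)=z^*A_\pm z$, and the derivative of $\psi$ in $(u,v)$ at the origin is $\ell_z(u,v)=z^*B_\pm z$. Here

$$A_+=xx^*-yy^*,\qquad B_+=ux^*+xu^*-vy^*-yv^*,$$

and $A_-,B_-$ are obtained by replacing $(y,v)$ with $(Jy,Jv)$. Let $\Sigma$ be the set of $z$ in these two neighborhoods for which $\psi(0,0;z)=0$.

**Claim.** *If $\ell_z(u,v)=0$ for all $z\in\Sigma$, then $(u,v)$ lies in*

$$K=\operatorname{span}_{\mathbb R}\{(x,y),\ (ix,0),\ (0,iy)\}.$$

*Proof.* Each real quadratic form $z^*A_\pm z$ has rank $4$, so it is irreducible. Its gradient at $z_\pm$ is nonzero, so its zero set near $z_\pm$ is a hypersurface. Coprime polynomials cannot both vanish on a hypersurface. Hence $B_\pm=\lambda_\pm A_\pm$ for some real $\lambda_\pm$.

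Since $\operatorname{tr}A_\pm=1$ and $\operatorname{tr}B_+=\operatorname{tr}B_-$, we get $\lambda_+=\lambda_-$. After subtracting $\frac{\lambda_+}{2}(x,y)$ from $(u,v)$, we may assume $B_+=B_-=0$. Then

$$vy^*+yv^*=(Jv)(Jy)^*+(Jy)(Jv)^* .$$

Apply both sides to $y$ and use $(Jy)^*y=0$:

$$|y|^2v+(v^*y)\,y=\big((Jv)^*y\big)\,Jy. \tag{3}$$

Multiplying by $(Jy)^*$ gives $(Jy)^*v=(Jv)^*y$. By antisymmetry, both sides are zero. So the right side of (3) vanishes, which forces $v\in i\mathbb Ry$. Now $B_+=0$ reads $ux^*+xu^*=0$, and applying this to $x$ gives $u\in i\mathbb Rx$. ∎

Let $W$ be a real linear complement of $K$ in $\mathbb C^{2m}\times\mathbb C^{2m}$. Its dimension is $8m-3=n$. By the claim, we can choose $z_1,\dots,z_n\in\Sigma$ so that the functionals $\ell_{z_i}|_W$ form a basis of the dual of $W$.

By the implicit function theorem, for every $Z'$ near $(z_1,\dots,z_n)$ there is a small $(u,v)\in W$ with $\psi(u,v;z_i')=0$ for all $i$. Since the max filters here are nonnegative, $\Phi_{Z'}(x+u)=\Phi_{Z'}(y+v)$. These two points lie in different orbits, because $|x|^2=9$, $|y|^2=8$, and $(u,v)$ is small. This proves Theorem 2. ∎
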